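\documentclass[11pt]{amsart}
\usepackage[a4paper, total={6.5in, 9.2in}]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\spin}[1]{\langle #1\rangle}
\newcommand{\tS}{\widetilde S}
\newcommand{\tA}{\widetilde A}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fu}{\mathfrak u}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\hgt}{ht}

\title{Stability and universality for squares of spin characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
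We prove a stability theorem for Kronecker squares of spin characters. We deduce Bessenrodt's tensor square conjectures for the double covers of $S_n$ and $A_n$ for every $n$, and we show that the shortest partition labelling a character with such a square has asymptotically $n^{1/4}$ parts.
\end{abstract}

\maketitle

\section{Introduction}

The tensor square problem asks for an irreducible character of a finite group whose square contains every irreducible character. Heide--Saxl--Tiep--Zalesski \cite{HSTZ} proved that the Steinberg character solves it for the simple groups of Lie type outside one family of unitary groups. They conjectured that the symmetric group $S_n$ has a solution for $n\ne2,4,9$. Many partial results followed, for instance \cite{PPV,Ik,LS}, and proofs of this conjecture and of Saxl's explicit version have recently been posted \cite{OAI1,OAI2,Sl}. Bessenrodt \cite[Section 5]{Be2} formulated the corresponding conjectures for the double covers $\tS_n$ and $\tA_n$. There the square of a spin character is trivial on the central involution, so one asks that it contain every irreducible character of $S_n$ or $A_n$.

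In this paper, we will prove both conjectures for all $n$ and determine how small the character can be. The tool is a stability theorem: if a partition consists of trapezoidal blocks that are far enough apart, its spin square contains all constituents of the induction product of the squares of the blocks. The required distance depends on the number of rows in the blocks but not on the lengths of these rows.

We will use Schur's labelling \cite{Sch} of the spin characters; see also \cite{St,Be2}. A partition $\lambda$ of $n$ is \emph{strict} if its $\ell(\lambda)$ parts are distinct, and then it is called \emph{even} or \emph{odd} according to the parity of $n-\ell(\lambda)$. An even $\lambda$ labels one irreducible spin character $\spin\lambda$ of $\tS_n$. An odd $\lambda$ labels two, which have the same irreducible restriction to $\tA_n$, and we write $\spin\lambda$ for their \emph{sum}. The constituents of $\spin\lambda$ over $\tA_n$ also carry the label $\lambda$. In both cases $\spin\lambda$ is real and supported on lifts of permutations of odd order. So $\spin\lambda^2$ is a character of $S_n$ that is invariant under multiplication by the sign, and it does not depend on the choice of the double cover.

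The \emph{trapezoid} $\tau(s,m)=(m+s-1,m+s-3,\dots,|m-s|+1)$ lists the principal hook lengths of the rectangle $(m^s)$, and $\tau(s,0)$ is empty. Most of our labels are obtained by stacking trapezoids as in Figure~\ref{fig:stack}.

\begin{figure}[h!]
\centering
\begin{tikzpicture}[x=.4cm,y=-.4cm]
\foreach \row/\len/\tone in {0/14/8,1/12/8,2/7/30,3/3/55,4/1/55}{
 \foreach \pos in {1,...,\len}{\draw[fill=black!\tone] (\row+\pos-1,\row) rectangle +(1,1);}}
\end{tikzpicture}
\caption{The shifted diagram of $\tau(2,13)\cup\tau(1,7)\cup\tau(2,2)$, our label for $\tS_{37}$}
\label{fig:stack}
\end{figure}

We prove three main results.

\begin{thmA}\label{thmA}
For every $n\ge4$ with $n\neq5$, the group $\tS_n$ has an irreducible spin character whose square contains every irreducible character of $S_n$.
\end{thmA}

\begin{thmA}\label{thmB}
For every $n\ge5$, the group $\tA_n$ has an irreducible spin character whose square contains every irreducible character of $A_n$.
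\end{thmA}

\begin{thmA}\label{thmC}
In both theorems, the least possible number of parts of the label is $(1+o(1))\,n^{1/4}$, and the least possible degree is $(n!)^{1/4}e^{O(n)}$.
\end{thmA}

The exception in Theorem~\ref{thmA} is necessary. The label has to be even for the square to contain both the trivial and the sign character, and $\spin5^2$ contains only hooks.

Constituents of spin squares have been found before. Bessenrodt \cite{Be2} showed that an irreducible character occurs in $\spin\lambda^2$ if it does not vanish on the cycle type $\lambda$, and she checked that $\spin{\tau(k,k)}^2$ contains all irreducible characters for $2\le k\le5$. Her criterion only detects partitions with at most $\ell(\lambda)$ principal hooks, whereas Theorem~\ref{thmC} needs about $\ell(\lambda)^2$ of them.

Several of our ideas have precedents for ordinary characters. Ikenmeyer \cite{Ik} multiplies two highest weight vectors whose supports meet in one word, and Proposition~\ref{prop:glue} is a block version of this for the queer Lie superalgebra. To our understanding, trading two rows of the label for four rows of a constituent is also a step in \cite{OAI2}. Combining the semigroup property with transposition and grouping columns by length, as we do in Lemma~\ref{lem:wide}, goes back to Luo--Sellke \cite{LS} and Ikenmeyer--Panova \cite{IP}.

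\section{Stability of spin squares}

In this section, we will construct induced modules whose constituents all occur in a given spin square. We write $[\nu]$ for the irreducible characters of $S_n$ and $\circ$ for the induction product. We write $\chi\preceq\psi$ if every constituent of $\chi$ is a constituent of $\psi$.

Let $C_n$ be the complex Clifford superalgebra on odd anticommuting generators $c_1,\dots,c_n$ of square $1$. Let $*$ be the conjugate-linear anti-involution that fixes them. We realize $\tS_n$ as the group generated by $-1$ and the elements $(c_p-c_q)/\sqrt2$ with $p\ne q$. If $g\in\tS_n$ has image $\bar g\in S_n$, then $g^*=g^{-1}$ and $gc_pg^{-1}=\sgn(\bar g)c_{\bar g(p)}$.

Fix an alphabet $I=\{1,\dots,k\}$ and let $F_n$ be the space of functions $I^n\to C_n$. The group $\tS_n$ acts by $(gf)(x)=g\,f(x\circ\bar g)$. The Lie superalgebra $\fq(k)$ acts through the operators
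\[(E_{ab}f)(x)=\sum_{p:\,x_p=a}f(x^{p\to b}),\qquad(\bar E_{ab}f)(x)=\sum_{p:\,x_p=a}c_p\,f(x^{p\to b}),\]
where $x^{p\to b}$ is the word $x$ with its $p$th letter replaced by $b$. Multiplication of functions identifies $F_n$ with $F_t\otimes F_{n-t}$, so $F_n$ is the $n$th tensor power of the natural module $F_1=\mathbb C^{k|k}$. We denote Schur's $P$-functions by $P_\lambda$ and refer to \cite[III.8]{Mac} for their properties.

\begin{thm}[{Sergeev duality \cite{Se,Ya}, \cite[Chapter 3]{CW}}]\label{thm:Sergeev}
There is a decomposition $F_n=\bigoplus_\lambda F_n[\lambda]$ over the strict partitions of $n$ with at most $k$ parts. The summand $F_n[\lambda]$ is a direct sum of simple $\fq(k)$-supermodules of highest weight $\lambda$, whose formal characters are multiples of $P_\lambda$. It is $\tS_n$-stable, and its $\tS_n$-character is a multiple of $\spin\lambda$.
\end{thm}

Let $T$ be a standard shifted tableau of shape $\lambda$, and let $\alpha^t$ be the shape filled by $1,\dots,t$. Define
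\[F[T]=\bigcap_{t\le n}F_t[\alpha^t]\otimes F_{n-t}.\]
The formal character of $F_1$ is $2P_1$, and $P_1P_\alpha$ is the sum of all $P_\beta$ where $\beta$ is strict and arises from $\alpha$ by adding a box. By induction on $n$, it follows that $F_n[\lambda]=\bigoplus_TF[T]$ and that $F[T]$ is a $\fq(k)$-submodule with formal character $2^nP_\lambda$.

Now cut $I$ into consecutive intervals $I_1<\dots<I_r$ and give the letters in $I_i$ the \emph{color} $i$. The \emph{height} of a word is the sum of the colors of its letters. A strict partition $\alpha$ with at most $k$ parts is cut into the \emph{blocks} $\alpha_{(i)}=(\alpha_a)_{a\in I_i}$, and we set $\hgt\alpha=\sum_ii\,|\alpha_{(i)}|$. Let $\fu$ be spanned by the $E_{ab}$ and $\bar E_{ab}$ where $a$ has smaller color than $b$. Let $\fq(I_i)$ be spanned by those with $a,b\in I_i$.

\begin{lem}\label{lem:top}
Let $M\subset F_n[\alpha]$ be a $\fq(k)$-subsupermodule with formal character $N P_\alpha$. Its elements vanish on all words of height less than $\hgt\alpha$. The subspace $M^0$ of elements supported in height $\hgt\alpha$ has formal character $N\prod_iP_{\alpha_{(i)}}$, with the $i$th factor in the variables indexed by $I_i$. It is the space of $\fu$-invariants of $M$.
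\end{lem}

\begin{proof}
The function $P_\alpha$ enumerates marked shifted tableaux with unmarked diagonal. The letters in row $a$ of such a tableau are at least $a$. So its height is at least $\hgt\alpha$, with equality exactly if for all $i$ the rows in $I_i$ are filled with letters from $I_i$. This proves the first two assertions.

Elements of $\fu$ lower the height and thus annihilate $M^0$. For the converse, we may assume that $M$ is simple. The invariants are graded by height and parity. A nonzero homogeneous invariant generates $M$, so it has minimal height by the Poincar\'e--Birkhoff--Witt theorem.
\end{proof}

The \emph{color word} of $T$ is $w=(w_1,\dots,w_n)$, where $w_t$ is the color of the row that contains $t$. Lemma~\ref{lem:top} shows that every word $x$ in the support of an element of $F[T]$ satisfies
\begin{equation}\label{eq:support}
\hgt(x_1,\dots,x_t)\ge\hgt\alpha^t=w_1+\dots+w_t\qquad\text{for all $t$.}
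\end{equation}
The rows of color $i$ form a standard shifted tableau $T_i$ with entries in $X_i=\{t\mid w_t=i\}$. We form $F[T_i]$ using the alphabet $I_i$, the positions $X_i$, and the subalgebra $C_{X_i}\subset C_n$ generated by the $c_p$ with $p\in X_i$. For functions $f_i\colon I_i^{X_i}\to C_{X_i}$, let $f_1\cdots f_r\in F_n$ have the value $f_1(x|_{X_1})\cdots f_r(x|_{X_r})$ if the colors of $x$ are $w$, and zero otherwise. This identifies the tensor product of the $r$ function spaces with the functions supported on words with colors $w$.

\begin{prop}\label{prop:lift}
Restriction to the words with colors $w$ is an isomorphism from $F[T]^0$ to $F[T_1]\cdots F[T_r]$.
\end{prop}

\begin{proof}
Let $f\in F[T]^0$ and $t\le n$. Restrict $f$ to the words whose last $n-t$ colors are those of $w$. The result lies in $F_t[\alpha^t]^0\otimes F_{n-t}$. As a $\fq(I_i)$-module, $F_t$ is a direct sum of tensor powers of the natural module up to parity. Its submodule $F_t[\alpha^t]^0$ is therefore semisimple, and the character in Lemma~\ref{lem:top} shows that it is isotypic of highest weight $\alpha^t_{(i)}$. Restriction to the colors $w$ commutes with the action of $\fq(I_i)$ on the first $t$ positions. On a product $f_1\cdots f_r$ of homogeneous functions, this action is the one on $f_i$ up to sign. As $t$ and $i$ were arbitrary, the restriction of $f$ lies in $F[T_1]\cdots F[T_r]$.

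We prove injectivity by induction on $n$. Let $f\ne0$ and let $b$ be the largest letter that ends a word in its support. Write $f(xb)=f'(x)+f''(x)c_n$ with $f',f''\in F[T']$, where $T'$ is $T$ without the entry $n$. For $\bar E_{ac}\in\fu$ we have
\[0=(\bar E_{ac}f)(xb)=(\bar E_{ac}f')(x)+(\bar E_{ac}f'')(x)c_n+\delta_{ab}\,c_nf(xc).\]
The last term vanishes because $c>a$. The same argument applies to $E_{ac}$. Hence $f'$ and $f''$ are $\fu$-invariant and lie in $F[T']^0$. One of them is nonzero, so the color of $b$ is $\hgt\alpha^n-\hgt\alpha^{n-1}=w_n$. By induction, $f$ is nonzero on a word with colors $w$.

Finally, both spaces have dimension $2^n\prod_iP_{\lambda_{(i)}}(1,\dots,1)$.
\end{proof}

Fix $\lambda$. For a word $w$ in the colors, let $L_w$ be the sum of the spaces $F[T_1]\cdots F[T_r]$ over all $T$ of shape $\lambda$ with color word $w$. The decomposition in Theorem~\ref{thm:Sergeev} does not depend on the order of the positions. We may therefore repeat everything reading the positions from $n$ down to $1$, and we call the resulting space $R_w$.

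The group $S_n$ acts on matrices $K\colon I^n\times I^n\to C_n$ by $(\bar gK)(x,y)=gK(x\circ\bar g,y\circ\bar g)g^{-1}$. On matrices with even entries this just renumbers the positions. For $f,f'\in F_n$, let $ff'^*$ be the matrix $(x,y)\mapsto f(x)f'(y)^*$.

\begin{prop}\label{prop:glue}
Let $\mathcal N$ be the $S_n$-module generated by the matrices $vv'^*$ with $v\in L_w$ and $v'\in R_w$ for all $w$. Every constituent of $\mathcal N$ occurs in $\spin\lambda^2$.
\end{prop}

\begin{proof}
Let $\Pi$ erase all matrix entries $(x,y)$ for which $x$ and $y$ have different sequences of colors. The map $f\otimes f'\mapsto\Pi(ff'^*)$ on $F_n[\lambda]\otimes\overline{F_n[\lambda]}$ is equivariant, and the character of its source is a multiple of $\spin\lambda^2$. It suffices to show that $vv'^*$ lies in its image.

Lift $v$ and $v'$ to $f$ and $f'$ by Proposition~\ref{prop:lift}. Suppose a word in the support of $f$ and a word in the support of $f'$ both have colors $u$. Then $u$ and $w$ both have sum $\hgt\lambda$. By \eqref{eq:support}, every initial sum of $u$ is at least that of $w$. The reversed inequality says the same about final sums. Thus $u=w$, and $\Pi(ff'^*)=vv'^*$.
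\end{proof}

To apply this, we need vectors whose tableaux we can control. These come from rectangles.

\begin{thm}[{\cite[Theorem 3.2]{Be1}, see also \cite[Theorem 9.3]{St}}]\label{thm:rect}
The product $\spin{sm}\cdot[m^s]$ is a positive multiple of $\spin{\tau(s,m)}$.
\end{thm}

For a set $X$ of $sm$ positions and an alphabet $I$ of size $s$, let $J_X$ be the space of $\SL_s$-invariants in $(\mathbb C^s)^{\otimes X}$. We view them as functions $I^X\to\mathbb C$. This space has a real basis and affords $[m^s]$. The left regular module $C_X$ affords a multiple of $\spin{sm}$ by the case $k=1$ of Theorem~\ref{thm:Sergeev}. Therefore Theorem~\ref{thm:rect} gives
\begin{equation}\label{eq:JC}
J_X\cdot C_X\subset F_X[\tau(s,m)].
\end{equation}

\begin{Def}
Consider the ring of $\SL_s\times\SL_s$-invariant polynomials in $s\times s$ matrices indexed by $X$. Its multilinear part is $J_X\otimes J_X$. Let $W^b_X$ be the multilinear part of the subring generated in degrees at most $sb$, and let $\omega^b_{s,m}$ be its character.
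\end{Def}

In other words, divide $X$ into \emph{pieces} of sizes $sb_1,sb_2,\dots$ with \emph{widths} $b_j\le b$, and let both $u$ and $u'$ be products of invariants on these pieces. All such tensors $u\otimes u'$ span $W^b_X$.

\begin{lem}\label{lem:omega}
The following statements hold.
\begin{enumerate}
\item[(a)] $\omega^1_{1,m}=[m]$.
\item[(b)] $\omega^1_{2,m}$ contains $[\mu]$ for every partition $\mu$ of $2m$ into at most four parts, all even.
\item[(c)] If $[\gamma_j]\preceq[b_j^s]^2$ with $b_j\le b$ and $\sum_jb_j=m$, then $[\sum_j\gamma_j]\preceq\omega^b_{s,m}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is clear. By Schur--Weyl duality, $[\mu]$ occurs in $\omega^b_{s,m}$ exactly if the subring contains a highest weight vector of weight $\mu$ for the general linear group that mixes the matrices. Products of nonzero highest weight vectors are again such. This proves (c). The determinant is a nondegenerate quadratic form on the $2\times2$ matrices. For $j\le4$, the Gram determinant of the first $j$ matrices is thus a nonzero highest weight vector of weight $(2^j)$. This proves (b).
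\end{proof}

For a character $\chi$ of $S_n$ with $n\ge1$, let $\Phi\chi$ be its product with the character of the exterior algebra $\bigwedge\mathbb C^n$. On the cycle type $\rho$, the latter is $2^{\ell(\rho)}$ if all parts of $\rho$ are odd and zero otherwise. It is a positive multiple of $\spin n^2$ and twice the character of the even part $C_n^{\mathrm{ev}}$. Restricting it to Young subgroups shows $\Phi(\chi\circ\psi)=\Phi\chi\circ\Phi\psi$.

\begin{thm}\label{thm:stab}
Let $s_i,m_i,b_i$ for $1\le i\le r$ be positive integers with $m_r\ge s_r$ and
\begin{equation}\label{eq:gap}
m_i-m_{i+1}\ge2(s_i+s_{i+1})+b_i+b_{i+1}-3\qquad\text{for all $i<r$.}
\end{equation}
Let $\sigma$ be a strict partition that is empty or satisfies $m_r\ge2(s_r+\sigma_1)+b_r-1$. Then the partition $\lambda=\tau(s_1,m_1)\cup\dots\cup\tau(s_r,m_r)\cup\sigma$ is strict and
\[\Phi\omega^{b_1}_{s_1,m_1}\circ\dots\circ\Phi\omega^{b_r}_{s_r,m_r}\circ[\,|\sigma|\,]\preceq\spin\lambda^2.\]
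\end{thm}

\begin{proof}
Strictness is immediate from the inequalities. Give the rows of the $i$th trapezoid the color $i$ and those of $\sigma$ the color $r+1$. Divide the positions into sets $X_1,\dots,X_r,Y$ of the corresponding sizes and let $X=\bigcup_iX_i$. Choose a homogeneous $f\ne0$ in $F_Y[\sigma]$ and put $\pi=\sum_{g\in\tS_Y}(gf)(gf)^*$. This matrix has even entries and is $S_Y$-invariant. It is nonzero because the constant terms on its diagonal are sums of squared norms. (If $\sigma$ is empty, take $\pi=1$.) We claim that $\mathcal N$ contains
\[W^{b_1}_{X_1}\cdots W^{b_r}_{X_r}\cdot C_X^{\mathrm{ev}}\cdot\pi.\]
The translates of this space by the cosets of $\prod_iS_{X_i}\times S_Y$ have disjoint supports. So it generates an induced module, whose character is half the left hand side in the theorem. Given the claim, Proposition~\ref{prop:glue} finishes the proof.

Fix a division of each $X_i$ into pieces of width at most $b_i$. Also fix real products $u_i,u_i'$ of invariants on these pieces and an element $c\in C_X^{\mathrm{ev}}$. Because $\mathcal N$ is $S_n$-stable, we may renumber the positions. It suffices to find a numbering such that
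\[u_1\cdots u_r\,c\,F_Y[\sigma]\subset L_w\quad\text{and}\quad u'_1\cdots u'_r\,F_Y[\sigma]\subset R_w\]
for the resulting color word $w$.

List the pieces of each color in some order. A piece of color $i$ and width $b$ that is preceded by total width $p$ in its list gets the \emph{time} $p+(b-m_i)/2$. Regard $Y$ as one more piece with time $0$. Number the positions piece by piece in the order of time, breaking ties arbitrarily. Reversing all lists negates all times, so it is enough to prove the assertion about $L_w$.

Consider a cut between two consecutive pieces, and let $p_i$ be the total width of color $i$ before it. Assume $i<r$ and $p_{i+1}>0$. The last piece of color $i+1$ before the cut has time at least $p_{i+1}-(b_{i+1}+m_{i+1})/2$. If $p_i<m_i$, the first piece of color $i$ after the cut has time at most $p_i+(b_i-m_i)/2$. Hence
\[p_i-p_{i+1}\ge\tfrac12(m_i-m_{i+1}-b_i-b_{i+1})\ge s_i+s_{i+1}-\tfrac32.\]
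This also holds if $p_i=m_i$. Rounding up, we get $p_i-s_i+1>p_{i+1}+s_{i+1}-1$. That means that $\tau(s_i,p_i)$ has $s_i$ parts and all of them exceed those of $\tau(s_{i+1},p_{i+1})$. Similarly, if $Y\ne\emptyset$ lies before the cut, then $p_r\ge(m_r-b_r)/2$ and thus $p_r-s_r+1>\sigma_1$.

By \eqref{eq:JC}, the space $u_iC_{X_i}$ lies in the sum of those $F[T_i]$ for which $T_i$ has shape $\tau(s_i,p_i)$ at every cut. Take such tableaux $T_1,\dots,T_r$ and any standard shifted tableau of shape $\sigma$ with entries in $Y$, and stack them. We have just seen that the entries before a cut fill a strict partition. Within a piece only one block grows. Its inequality with the block above follows from the one at the end of the piece, and its inequality with the block below follows from the one at the beginning. So the stacked tableau is standard, which proves the assertion about $L_w$.
\end{proof}

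Derksen--Makam \cite{DM} proved that the $\SL_s\times\SL_s$-invariants of any number of complex $s\times s$ matrices are generated in degrees at most $s^6$. Thus $\omega^b_{s,m}=[m^s]^2$ for $b=s^5$, and Theorem~\ref{thm:rect} gives the statement announced in the introduction.

\begin{cor}
If $m_r\ge s_r$ and $m_i-m_{i+1}\ge3(s_i^5+s_{i+1}^5)$ for all $i<r$, then
\[\spin{\tau(s_1,m_1)}^2\circ\dots\circ\spin{\tau(s_r,m_r)}^2\preceq\spin{\tau(s_1,m_1)\cup\dots\cup\tau(s_r,m_r)}^2.\]
\end{cor}

\section{Universality}

We call a character of $S_n$ \emph{full} if it contains every irreducible character, and a strict partition $\lambda$ \emph{universal} if $\spin\lambda^2$ is full. We first find constituents of the single factors in Theorem~\ref{thm:stab}. We then treat some small partitions that the theorem does not cover. In the end, we choose the blocks so that the induction product is full.

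\subsection{Constituents of a single block}

Let $d(\nu)$ be the number of principal hooks of $\nu$, and let $\nu'$ be the transpose of $\nu$. Since $\bigwedge^j\mathbb C^n$ affords $[n-j]\circ[1^j]$, we have
\begin{equation}\label{eq:Phi}
\Phi[\mu]=\sum_{\alpha,\beta}c^\mu_{\alpha\beta}\,[\alpha]\circ[\beta']
\end{equation}
with Littlewood--Richardson coefficients $c^\mu_{\alpha\beta}$. In particular, $[\alpha]\circ[\beta']\preceq\Phi[\alpha+\beta]$.

\begin{lem}\label{lem:hooks}
Let $\nu$ have principal hook lengths $h_1,\dots,h_d$, and let $\epsilon_0,\dots,\epsilon_d\in\{0,1\}$ with $\epsilon_0=\epsilon_d=0$. Then $\mu=(h_i+\epsilon_{i-1}-\epsilon_i)_{1\le i\le d}$ is a partition and $[\nu]\preceq\Phi[\mu]$.
\end{lem}

\begin{proof}
The numbers $\alpha_i=\nu_i-i+1+\epsilon_{i-1}$ for $i\le d$ form a partition $\alpha\subset\nu$. Row $i$ of $\nu/\alpha$ has length $i-1-\epsilon_{i-1}$ if $i\le d$ and length $\nu_i\le d$ otherwise. Sort these lengths into a partition $\beta'$. Counting the rows of length at least $j$ gives $\beta_j=\nu'_j-j-\epsilon_j$ for $j\le d$ and $\beta_j=0$ for $j>d$. Thus $\alpha+\beta=\mu$. Filling every column of $\nu'/\alpha'$ with $1,2,\dots$ gives a Littlewood--Richardson tableau of content $\beta$. Hence $[\nu]\preceq[\alpha]\circ[\beta']$.
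\end{proof}

\begin{cor}\label{cor:thin}
For $s\in\{1,2\}$, the character $\Phi\omega^1_{s,m}$ contains every $[\nu]$ with $|\nu|=sm$ and $d(\nu)\le s^2$.
\end{cor}

\begin{proof}
Combine Lemmas~\ref{lem:omega} and~\ref{lem:hooks}. For $s=2$, choose $\epsilon_i\equiv h_1+\dots+h_i\pmod2$, so that all parts of $\mu$ are even.
\end{proof}

\begin{lem}\label{lem:full}
Let $\psi$ be a full character of $S_n$ with $n\ge0$, and let $\chi$ be a character of $S_N$. If every partition of $n+N$ contains a partition $\mu$ with $[\mu]\preceq\chi$, then $\chi\circ\psi$ is full. This hypothesis holds for
\begin{enumerate}
\item[(a)] $\chi=\Phi\omega^1_{1,m}$ if $m\le1+\lceil2\sqrt{n+1}\,\rceil$,
\item[(b)] $\chi=\Phi\omega^1_{2,m}$ if $m\le8+2\lceil2\sqrt{n+1}\,\rceil$.
\end{enumerate}
\end{lem}

\begin{proof}
The first statement holds because $\psi$ contains a constituent of every skew character of size $n$. With $d=1$ in (a) and $d=4$ in (b), the assumption reads $N\le d^2+d\lceil2\sqrt{n+1}\,\rceil$. Let $\nu$ be a partition of $n+N$. Suppose that more than $n$ boxes lie outside of its first $d$ principal hooks, and that these boxes occupy $a$ rows and $b$ columns. Then $a+b\ge\lceil2\sqrt{n+1}\,\rceil$, and the first $d$ hooks have at least $d^2+d(a+b)\ge N$ boxes. This contradicts $|\nu|=n+N$. So the union of the first $d$ hooks contains a partition of $N$, and Corollary~\ref{cor:thin} applies to it.
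\end{proof}

A block with about $n^{1/4}$ rows can absorb almost all of a partition of $n$ at once.

\begin{lem}\label{lem:wide}
For every $k\ge3$ there is a positive integer $b$ with the following property. Let $s=2^ek$ and $B=2^eb$ with $e\ge0$, and let $n\le s^4$. Let $m$ be a positive multiple of $B$ with
\[sm\le(1-4/k^2)\,n-4k^2sB.\]
Then every partition of $n$ contains a partition $\mu$ with $[\mu]\preceq\Phi\omega^B_{s,m}$.
\end{lem}

\begin{proof}
Write $p\times q$ for the rectangle with $p$ rows of length $q$. Call a triple of partitions positive if its Kronecker coefficient is. Positive triples are closed under addition \cite{CHM} and under transposing two entries. B\"urgisser--Christandl--Ikenmeyer \cite{BCI} proved that for every partition $\gamma$ of $kq$ with at most $k^2$ parts, some multiple of $(k\times q,k\times q,\gamma)$ is positive. Passing to a common multiple, we find $b$ such that for every $1\le j\le k^2$ the number $t=kb/j$ is an integer and $(k\times b,k\times b,j\times t)$ is positive.

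Let $c$ divide $2^e$. Transpose the last two entries and multiply by $c$. Then transpose the first two and multiply by $c$. Then transpose the last two again. This produces the positive triples
\[(k\times bc,\ b\times kc,\ t\times jc),\quad(bc\times kc,\ kc\times bc,\ t\times jc^2),\quad(bc\times kc,\ bc\times kc,\ jc^2\times t).\]
Multiplying by $s/(kc)$ and transposing the first two entries, we see that $[s\times bc]^2$ contains the rectangle of size $sbc$ with $jc^2$ rows. We call this rectangle a \emph{bundle} of width $bc$.

Let $\nu$ be a partition of $n$. Let $\alpha$ consist of its first $s^2$ rows and $\beta'$ of the others. Because $n\le s^4$, every column of $\alpha$ and of $\beta$ has some length $h\le s^2$. Let $c$ be the least power of two with $h\le k^2c^2$, and shorten the column to the largest possible multiple of $c^2$. Nothing is lost if $c=1$, and otherwise fewer than $c^2<4h/k^2$ boxes are lost. Now group the columns of $\alpha$ that belong to the same pair $(j,c)$ into bundles, and do the same for $\beta$. Discarding the incomplete bundles loses at most $2k^2\sum_csbc\le4k^2sB$ boxes. The remaining bundles therefore have total width at least $m$.

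Select bundles in the order of decreasing width. Each width divides $m$ and all previous widths, so at some point the total is exactly $m$. The selected bundles add up to partitions $\alpha_0\subset\alpha$ and $\beta_0\subset\beta$. Lemma~\ref{lem:omega}(c) gives $[\alpha_0+\beta_0]\preceq\omega^B_{s,m}$. The partition $\mu=\alpha_0\cup\beta_0'$ is contained in $\alpha\cup\beta'=\nu$ and satisfies $[\mu]\preceq[\alpha_0]\circ[\beta_0']\preceq\Phi[\alpha_0+\beta_0]$.
\end{proof}

For the next two statements we pass to symmetric functions. Schur's character formula \cite{Sch,St} provides constants $a_\lambda>0$ such that $2^{\ell(\rho)/2}p_\rho=\sum_\lambda a_\lambda\spin\lambda(g_\rho)P_\lambda$. Here $\rho$ has odd parts and $g_\rho$ is a suitable lift of a permutation of type $\rho$. The Frobenius characteristic $S_\nu$ of $\Phi[\nu]$, evaluated at the products $x_iy_j$, is therefore
\begin{equation}\label{eq:Cauchy}
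S_\nu(xy)=\sum_{\lambda,\kappa}a_\lambda a_\kappa\,\big([\nu],\spin\lambda\spin\kappa\big)\,P_\lambda(x)P_\kappa(y).
\end{equation}
Taking a single variable $y=1$ shows that $S_\nu$ is a nonnegative combination of the $P_\lambda$. Moreover, $S_\nu$ is nonzero in $d$ variables if and only if $d(\nu)\le d$. Indeed, Lemma~\ref{lem:hooks} gives one direction because $\Phi$ is self-adjoint. For the other, a term of \eqref{eq:Phi} for $\Phi[\nu]$ that survives in $d$ variables has $\ell(\alpha)\le d$ and $\beta_1\le d$, and this forces $\nu_{d+1}\le d$.

\begin{prop}\label{prop:upper}
If $[\nu]\preceq\spin\lambda^2$, then $d(\nu)\le\ell(\lambda)^2$.
\end{prop}

\begin{proof}
Evaluate \eqref{eq:Cauchy} with $\ell(\lambda)$ variables $x$ and $\ell(\lambda)$ variables $y$, all equal to $1$. The right hand side is positive.
\end{proof}

\begin{prop}\label{prop:gap3}
For $a\ge2$, the constituents of $\spin{a+2,a-1}^2$ are exactly the $[\nu]$ with $d(\nu)\le4$.
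\end{prop}

\begin{proof}
By Proposition~\ref{prop:upper}, there are no others. Assume $d(\nu)\le2$ and let $h$ list the principal hook lengths of $\nu$. They differ by at least two, so $h_1\ge a+2$ and $[h]\preceq[a+2]\circ[a-1]$. Lemma~\ref{lem:hooks} and Theorem~\ref{thm:stab} give $[\nu]\preceq\Phi[a+2]\circ\Phi[a-1]\preceq\spin{a+2,a-1}^2$.

Assume $d(\nu)\in\{3,4\}$. Then $S_\nu$ vanishes in two variables, so it only involves $P_\lambda$ with $\ell(\lambda)\ge3$. In four variables $z$, such a $P_\lambda$ is zero or equals $s_{\lambda-(3,2,1,0)}\prod_{i<j}(z_i+z_j)$. Hence $S_\nu(z)=G(z)\prod_{i<j}(z_i+z_j)$, where $G$ is a nonzero nonnegative combination of Schur polynomials $s_\theta$ of odd degree.

Substitute $z=(x^{\pm1}y^{\pm1})$, the weights of the $\SL_2\times\SL_2$-module $M$ of $2\times2$ matrices. Let $U_j$ and $V_j$ be the irreducible characters of dimension $j+1$ of the two factors. Then
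\[\prod_{i<j}(z_i+z_j)=U_1V_1\,(U_3V_1+U_1V_3)\qquad\text{and}\qquad P_{(p,q)}(x,x^{-1})=U_1U_{p-q-1}.\]
By \eqref{eq:Cauchy}, we have to find $U_2V_2$ in $G\cdot(U_3V_1+U_1V_3)$. For this it suffices that every $s_\theta(z)$ contains $U_1V_1$. Of the four parts of $\theta$, including zeros, exactly one has a different parity than the others. Adding a box to it gives a partition $\mu$ whose four parts have the same parity. The Schur module of $M$ for $\mu$ has a nonzero invariant. This follows from the Gram determinants in the proof of Lemma~\ref{lem:omega} and the triviality of $\bigwedge^4M$. By Pieri's rule, $s_\theta(z)\,U_1V_1$ contains the trivial character, as required.
\end{proof}

\subsection{Small partitions}

Seven labels with three parts will fill the gaps that the general construction leaves.

\begin{prop}\label{prop:small}
The partitions $(4,2,1)$, $(5,2,1)$, $(5,3,1)$, $(6,3,1)$, $(7,3,1)$, $(6,4,2)$, and $(8,4,2)$ are universal.
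\end{prop}

\begin{proof}
For the first two we use the character tables \cite{ATLAS} and list the constituents up to transposition. The character $\spin{4,2,1}^2$ has the values $784,16,4,4,0$ on the cycle types $1^7$, $31^4$, $3^21$, $51^2$, $7$. It contains
\[[7],\ [6,1],\ [5,2],\ [5,1^2],\ [4,3],\ [4,2,1],\ [4,1^3],\ [3^2,1]\]
with multiplicities $1,2,2,3,2,5,4,3$. The character $\frac12\spin{5,2,1}^2$ has the values $8192,32,8,2,2,2$ on $1^8$, $31^5$, $3^21^2$, $51^3$, $53$, $71$. It contains
\[[8],\ [7,1],\ [6,2],\ [6,1^2],\ [5,3],\ [5,2,1],\ [5,1^3],\ [4^2],\ [4,3,1],\ [4,2^2],\ [4,2,1^2],\ [3^2,2]\]
with multiplicities $1,2,4,5,6,13,8,3,14,11,18,8$.

By Theorem~\ref{thm:rect}, the squares of $\spin{5,3,1}$ and $\spin{6,4,2}$ are multiples of $\Phi([3^3]^2)$ and $\Phi([4^3]^2)$. The restriction of $[3^3]$ to $S_6\times S_3$ contains $[3,2,1]\times[2,1]$. The restriction of $[4^3]$ to $S_6\times S_6$ contains $[3,2,1]\times[3,2,1]$. The squares $[2,1]^2$ and $[3,2,1]^2$ are full, so \eqref{eq:Phi} settles both cases.

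For the remaining three, consider the probability measure on $S_n$ that is proportional to $\spin\lambda^2$. It is supported on the permutations of odd order. By Schur's degree formula, the identity has mass
\[p=\frac{2^{n-\ell(\lambda)}g_\lambda^2}{n!},\qquad\text{where}\quad g_\lambda=\frac{n!}{\prod_i\lambda_i!}\prod_{i<j}\frac{\lambda_i-\lambda_j}{\lambda_i+\lambda_j}.\]
If $[\nu]/[\nu](1)\ge-\theta$ on all permutations of odd order and $p>(1-p)\theta$, then $[\nu]$ has positive mean and thus occurs in $\spin\lambda^2$. We can always take $\theta=1/2$. Indeed, the eigenvalues of such a permutation come in complete sets of primitive $e$th roots of unity with $e$ odd, and these sets have mean at least $-1/2$. For $(6,3,1)$ we have $g_\lambda=100$ and $p>1/3$, so this partition is universal.

For $(7,3,1)=\tau(1,7)\cup\tau(2,2)$ and $(8,4,2)=\tau(1,8)\cup\tau(2,3)$, Theorem~\ref{thm:stab} and Corollary~\ref{cor:thin} give every $\nu$ that contains a hook of size $7$ and $8$, respectively. Up to transposition, this leaves $[4,4,3]$ of degree $462$ for $n=11$. For $n=14$ it leaves $[5,5,4]$ and $[4,4,4,2]$ of degrees $6006$ and $12012$. The values of $g_\lambda$ are $198$ and $3003$, and $p>1/5$ in both cases. So we only need to verify $\theta=1/4$. On a $3$-cycle, Frobenius' formula in terms of the contents of the boxes gives the character ratio
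\[\frac{3\big(\sum_{(i,j)\in\nu}(j-i)^2-\binom n2\big)}{n(n-1)(n-2)}\ge-\frac3{2(n-2)}\ge-\frac16.\]
Every other nontrivial permutation of odd order has a centralizer of order at most $5\,(n-5)!$. By column orthogonality, the character values there have absolute value at most $60<462/4$ for $n=11$ and at most $1347<6006/4$ for $n=14$.
\end{proof}

\subsection{From stability to universality}

We first use blocks with one or two rows and all $b_i=1$. Condition \eqref{eq:gap} then requires $m_i-m_{i+1}\ge3$, $5$, or $7$ if none, one, or both of the two blocks have two rows.

The next theorem contains Theorem~\ref{thmA}.

\begin{thm}\label{thm:all}
There is an even universal partition of $n$ for $n=4$ and all $n\ge6$. There is an odd universal partition of $n$ for $n=5$ and all $n\ge7$.
\end{thm}

\begin{proof}
Start with one of the following \emph{feet} of size $n_0$, whose parts we regard as blocks with one row.
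\[\begin{array}{c|cc|c|l}
\text{foot}&a&A&\text{parity}&\text{sizes $n\equiv n_0\pmod2$ obtained}\\\hline
\emptyset&2&12&\text{even}&n\ge4\\
(1)&6&14&\text{even}&13\le n\le29\text{ and }n\ge39\\
(2)&7&16&\text{odd}&16\le n\le34\text{ and }n\ge44\\
(4,1)&9&18&\text{odd}&23\le n\le41\text{ and }n\ge55
\end{array}\]
The induction product for the foot is full by Lemma~\ref{lem:full}(a). Put the blocks $\tau(2,y_1),\dots,\tau(2,y_j)$ on top, where $a\le y_1\le A$ and $7\le y_{i+1}-y_i\le12$. This preserves the parity and satisfies \eqref{eq:gap}.

Let $n_i=n_0+2(y_1+\dots+y_i)$. We claim that $(y_i+4)^2\le16n_i$ for all $i\geq1$. This holds for $i=1$ because $2\le y_1\le18$. If it holds for $i$, then
\begin{equation}\label{eq:y}
8<y_{i+1}\le y_i+12\le8+4\sqrt{n_i},
\end{equation}
and so $16n_{i+1}\ge(y_{i+1}-8)^2+32y_{i+1}=(y_{i+1}+8)^2$. This proves the claim. Lemma~\ref{lem:full}(b) applies to $y_1$ because $A=8+2\lceil2\sqrt{n_0+1}\,\rceil$, and to all further blocks by \eqref{eq:y}. The induction product is therefore full, and the partition is universal by Theorem~\ref{thm:stab}.

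The sum $y_1+\dots+y_j=jy_1+\sum_{i<j}(j-i)(y_{i+1}-y_i)$ takes every integer value from $ja+7\binom j2$ to $jA+12\binom j2$. There is no gap between the ranges for $j$ and $j+1$ if $j(A-a-7)+5\binom j2\ge a-1$. This holds for all $j\ge2$, and also for $j=1$ if the foot is empty. This gives the last column of the table.

For most of the missing sizes we use $\tau(2,m)$ on top of another foot. Here $(3,1)$ is the block $\tau(2,2)$ and all other parts are blocks with one row.
\[\begin{array}{c|c|c|c}
\text{foot}&m&\text{parity}&n\\\hline
(3)&14,15,16&\text{even}&31,33,35\\
(7,3,1)&13&\text{even}&37\\
(7,4,1)&12,13,14,15&\text{odd}&36,38,40,42\\
(5,2)&18,19,20&\text{odd}&43,45,47\\
(10,7,3,1)&15,16&\text{odd}&51,53
\end{array}\]
Again \eqref{eq:gap} holds. The induction product is commutative, so we may apply Lemma~\ref{lem:full} in any order. Take the blocks with parts at most $5$ from the bottom up, then $\tau(2,m)$, and then the parts $7$ and $10$ if present. The bounds on $m$ in the five rows are $16,18,18,20,18$, and the bounds for the parts $7$ and $10$ are at least $12$.

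For $n=49$, take the odd partition $\tau(2,15)\cup\tau(2,8)\cup\sigma$ with $\sigma=(2,1)$. The character $\Phi\omega^1_{2,15}\circ\Phi\omega^1_{2,8}$ is full by Lemma~\ref{lem:full}(b). So Theorem~\ref{thm:stab} gives all $[\nu]$ with $\nu_1\ge3$, and the others are their transposes.

It remains to find even partitions for $n=7,9,11$, and odd partitions for $n=8,10,12,14$ and for odd $n$ from $5$ to $21$. Proposition~\ref{prop:small} provides the first seven. Proposition~\ref{prop:gap3} provides the rest, because $d(\nu)\le4$ whenever $|\nu|<25$.
\end{proof}

Theorem~\ref{thmB} is the following consequence.

\begin{thm}
For $n\ge5$, there is an irreducible spin character $\chi$ of $\tA_n$ such that $\chi^2$ contains every irreducible character of $A_n$. For $n\ne6$, its label can be chosen odd.
\end{thm}

\begin{proof}
For $n\ne6$, take an odd universal partition $\lambda$. Then $\spin\lambda$ restricts to $2\chi$ with $\chi$ irreducible, and $4\chi^2$ is the restriction of a full character. For $n=6$, let $\chi$ be a spin character of degree $10$. By \cite{ATLAS}, $\chi^2$ has the values $100,0,1,2,0$ on the elements of $A_6$ of orders $1,2,3,4,5$. It contains the irreducible characters of degrees $1,5,5,8,8,9,10$ with multiplicities $1,1,1,2,2,3,3$.
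\end{proof}

We finish with the theorem behind Theorem~\ref{thmC}.

\begin{thm}\label{thm:short}
Every universal partition $\lambda$ of $n$ satisfies $\ell(\lambda)^2\ge\lfloor\sqrt n\rfloor$. As $n\to\infty$, there are universal partitions of $n$ of both parities with $(1+o(1))\,n^{1/4}$ parts.
\end{thm}

\begin{proof}
The first statement is Proposition~\ref{prop:upper} for a partition $\nu$ with $d(\nu)=\lfloor\sqrt n\rfloor$.

For the second, fix an integer $K\ge10$ and let $N$ be sufficiently large in terms of $K$. Start with $n_1=n\ge N$. As long as $n_i\ge N$, let $s_i=2^ek$ be the least number with $K\le k<2K$, $e\ge1$, and $s_i^4\ge n_i$. Then $s_i\le(1+1/K)\,n_i^{1/4}$. Let $B_i=O(s_i)$ be the corresponding number in Lemma~\ref{lem:wide}. Let $m_i$ be the largest multiple of $B_i$ with $s_im_i\le(1-5/K^2)\,n_i$, and put $n_{i+1}=n_i-s_im_i$. Because $s_iB_i=O(\sqrt{n_i})$, Lemma~\ref{lem:wide} applies to $s_i$, $m_i$, and $n_i$. For the same reason,
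\[\frac5{K^2}\,n_i\le n_{i+1}\le\frac6{K^2}\,n_i\qquad\text{and}\qquad\tfrac12n_i^{3/4}\le m_i\le n_i^{3/4}.\]

The process stops at some $n_{r+1}$ with $55\le n_{r+1}<N$. Take a partition of $n_{r+1}$ of the desired parity from the first table in the proof of Theorem~\ref{thm:all}. Its induction product is full, and by \eqref{eq:y} its top block is $\tau(2,y)$ with $y\le8+4\sqrt N$. Put $\tau(s_r,m_r),\dots,\tau(s_1,m_1)$ on top of it and use $b_i=B_i$. This preserves the parity because all $s_i$ are even.

Since $(6/K^2)^{3/4}<1/4$, the left hand side of \eqref{eq:gap} is at least $\frac14n_i^{3/4}$ for $i\le r$. The right hand side is $O(n_i^{1/4})$, so \eqref{eq:gap} holds. By Lemmas~\ref{lem:wide} and~\ref{lem:full}, the induction product stays full with each new block. The resulting partition of $n$ is thus universal by Theorem~\ref{thm:stab}. It has at most
\[N+\sum_{i\le r}s_i\le N+\frac{1+1/K}{1-(6/K^2)^{1/4}}\;n^{1/4}\]
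parts, and the coefficient of $n^{1/4}$ tends to $1$ as $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
The label of a character $\chi$ as in Theorem~\ref{thmA} or~\ref{thmB} is universal. For $\tA_n$, this uses that $\spin\lambda^2$ is invariant under the sign. Conversely, even and odd universal partitions label such characters of $\tS_n$ and $\tA_n$, respectively. So Theorem~\ref{thm:short} gives the assertion about the number of parts.

A character whose label has $k\le2n^{1/4}$ parts occurs in $F_n$, so its degree is at most $(2k)^n\le(n!)^{1/4}e^{O(n)}$. On the other hand, $\chi(1)^2$ is at least the sum of all character degrees of $S_n$ or $A_n$, and this sum is at least $\sqrt{n!/2}$.
\end{proof}

\end{document}
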